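\documentclass[11pt,aps,prd,preprint]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\kb}{\underline{k}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Gravitational Energy Flux in Arbitrary Frames and Its Effect on Cosmic Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the teleparallel energy--momentum of a radiative Bondi--Sachs space-time in a general frame, and the effect of its flux on the expansion of matter. A net loss of energy was recently found numerically, for two pulses and one tetrad, and was proposed as a source of cosmic acceleration. We derive a closed asymptotic formula that holds for all smooth radiative data and all bounded tetrads. It shows that every burst without displacement memory removes a future-directed causal four-momentum in every steady frame. We classify the frames in which this remains true for all radiation, and obtain the sharp bound on the rate of energy gain in the others. The formula also corrects the expression on which the numerical work was based. Finally, we show that the lost energy--momentum is a surface integral of the contraction that the burst leaves in freely falling matter, and we bound the cumulative effect of any number of bursts. The radiation decelerates the local expansion.
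\end{abstract}

\maketitle

\section{Introduction} \label{sec.1}

The supernova surveys of the late 1990s established that the expansion of the universe is speeding up~\cite{riess,perlmutter}. The cause is still unknown, and recent hints that dark energy evolves~\cite{desi} have renewed the interest in explanations that need no new field. Gravitational radiation is a recurring candidate. A repulsive force due to the conversion of mass into waves was proposed in Ref.~\cite{gorkavyi} and rejected in Ref.~\cite{abramowicz}, and short waves are known to act, on average, as a fluid of positive energy~\cite{isaacson,greenwald}.

The question takes a different form in the teleparallel equivalent of general relativity (TEGR). There the energy--momentum inside a closed surface depends on a tetrad, and the energy can be negative~\cite{maluf,maluf2023}. Maluf, da Rocha-Neto and Ulhoa~\cite{maluf2015} evaluated it for a stationary tetrad in the Bondi--Sachs space-time~\cite{bondi,sachs}, and reported a term additional to the Bondi mass. With that expression, Ulhoa, Carneiro and Maluf~\cite{ucm} found numerically a net negative change of energy for two Gaussian pulses, and a negative impulse for one of them. They suggested that radiation of negative energy accumulates and contributes to cosmic acceleration. They also described the permanent change as an energy memory, distinct from the memory of test particles. Two questions remain: whether the sign survives a change of the radiation and of the frame, and what the lost energy does to matter.

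Parts of the answer are known. The Bondi energy and its loss law have been recovered from particular tetrads~\cite{moller,nashed}, and from the closely related Nester--Witten integral with asymptotically constant spinors (see Ref.~\cite{szabados}). Chru\'sciel, Jezierski and MacCallum~\cite{cjm} determined the general form of a monotonic functional of the Bondi data, but did not consider tetrads. As for matter, exact plane waves focus geodesics~\cite{bondipirani,kar}, whereas far from an isolated source a burst leaves no relative velocity, at order $1/r$, between particles initially at relative rest~\cite{grant,seraj}.

The aim of this work is to answer both questions for general radiative data. Our main result is Eq.~\eqref{master}, which gives the energy--momentum for any bounded tetrad, including those whose velocity and orientation vary arbitrarily over the sky. From it we prove that the net loss found in Ref.~\cite{ucm} occurs for every burst without displacement memory and in every steady frame. For general radiation we obtain the sharp bound~\eqref{gain} on the rate of energy gain, and the complete family~\eqref{class} of steady frames in which the flux is always causal. To our knowledge these results are new. We also show that the additional term of Ref.~\cite{maluf2015} is absent, and we locate its origin. Lastly, Eq.~\eqref{memory} identifies the energy memory with a test-particle observable of order $1/r^2$. That observable is a contraction, so the mechanism acts in the direction opposite to the one proposed.

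In Sec.~\ref{sec.2} we write the TEGR energy--momentum in terms of the geometry of a two-surface and describe the Bondi--Sachs spheres. Section~\ref{sec.3} contains the results and their derivations. We conclude in Sec.~\ref{sec.4}. The signature is $(-,+,+,+)$, and Newton's constant and the speed of light are set to one.

\section{Teleparallel Energy--Momentum and the Bondi--Sachs Geometry} \label{sec.2}

\subsection{Energy--Momentum in the TEGR}

We follow the conventions of Refs.~\cite{maluf,maluf2015}. A tetrad $e^a{}_\mu$, with determinant $e$, has torsion $T^a{}_{\mu\nu}=\partial_\mu e^a{}_\nu-\partial_\nu e^a{}_\mu$ and superpotential
\begin{equation}
\Sigma^{abc}=\frac14\left(T^{abc}+T^{bac}-T^{cab}\right)+\frac12\left(\eta^{ac}T^b-\eta^{ab}T^c\right),\qquad T_b=T^a{}_{ab}\,.
\end{equation}
By the field equations, the energy--momentum of matter and gravitation inside a surface $S$ of constant $x^0$ and $x^1$ is
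\begin{equation}
P^a=\frac{1}{4\pi}\oint_S e\,\Sigma^{a01}\,dx^2dx^3\,. \label{Pdef}
\end{equation}

It is useful to put this integral in the form common to quasi-local constructions~\cite{szabados}. Let $\nabla$ be the Levi-Civita connection and $\bar\nabla$ the Weitzenb\"ock connection, which differentiates the tetrad components $X^a=e^a{}_\mu X^\mu$ of a vector. The contortion $K(X_1,X_2,X_3)=g(X_1,\bar\nabla_{X_2}X_3-\nabla_{X_2}X_3)$ is antisymmetric in its first and last arguments. Since $T_{abc}=K_{abc}-K_{acb}$, we have
\begin{equation}
2\Sigma_{abc}=K_{bac}+\eta_{ac}T_b-\eta_{ab}T_c\,,\qquad T_b=K^a{}_{ab}\,. \label{SigmaK}
\end{equation}
Let $t$ and $n$ be orthonormal normals to $S$, with $t$ future timelike and $n$ outward. Let $E_A$, $A=1,2$, be an orthonormal tangent dyad; repeated dyad indices are summed. Define
\begin{equation}
\chi_X=g(E_A,\nabla_{E_A}X)\,,\qquad \alpha_A=g(t,\nabla_{E_A}n)\,,
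\end{equation}
for $X$ normal to $S$, and let $\bar\chi_X$, $\bar\alpha_A$ be the same quantities formed with $\bar\nabla$. In Eq.~\eqref{SigmaK} the derivatives normal to $S$ cancel, and
\begin{equation}
2\Sigma(t,t,n)=\bar\chi_n-\chi_n\,,\quad 2\Sigma(n,t,n)=\bar\chi_t-\chi_t\,,\quad 2\Sigma(E_A,t,n)=\bar\alpha_A-\alpha_A\,.
\end{equation}
Moreover $e\,\Sigma^{a01}dx^2dx^3=-\Sigma(e^a,t,n)\,dA$, where $e^a=-t^a\,t+n^a\,n+E_A^a\,E_A$ as a vector. Hence, exactly and for every tetrad,
\begin{equation}
P^a=\frac{1}{8\pi}\oint_S\Bigl[t^a(\bar\chi_n-\chi_n)-n^a(\bar\chi_t-\chi_t)-E^a_A(\bar\alpha_A-\alpha_A)\Bigr]dA\,. \label{Pexact}
\end{equation}

\subsection{Spheres of the Bondi--Sachs Space--Time}

In the coordinates $(u,r,\theta,\phi)$ the line element is~\cite{bondi,sachs}
\begin{equation}
ds^2=\frac{V}{r}e^{2\beta}du^2-2e^{2\beta}du\,dr+r^2q_{AB}(dx^A-U^Adu)(dx^B-U^Bdu)\,,
\end{equation}
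where $q_{AB}$ has the determinant of the unit round metric, so that $dA=r^2d\Omega$. We denote the round covariant derivative by $D_A$ and, unless coordinates are indicated, use components in a round orthonormal dyad. We assume vacuum at large $r$ and let $u$ range over a bounded interval. We also assume the usual smooth expansions, which may be differentiated term by term:
\begin{gather}
q_{AB}=\delta_{AB}+\frac{C_{AB}}{r}+O(r^{-2})\,,\qquad V=-r+2M+O(r^{-1})\,,\qquad \beta=O(r^{-2})\,,\nonumber\\
U_A=-\frac{l_A}{r^2}+O(r^{-3})\,,\qquad l_A=\frac12D_BC_{AB}\,. \label{expansion}
\end{gather}
The tensor $C_{AB}$ is symmetric and trace-free, with $C_{11}=2c$ and $C_{12}=2d$. We write $\sigma=c+id$ and denote $\partial_u$ by a dot, so that $\dot\sigma$ is the news. The evolution equation of the mass aspect $M$ is then
\begin{equation}
\dot{\mathcal M}=-|\dot\sigma|^2\,,\qquad \mathcal M\equiv M-\frac12D_Al_A\,. \label{loss}
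\end{equation}
These data are free in the following sense (Lemma~3.1 of Ref.~\cite{cjm}). Given smooth $M$, $C_{AB}$ and $\dot C_{AB}$ on the sphere, there is a vacuum space-time, defined near null infinity for $u$ in an interval ending at $u_0$, whose Bondi functions tend to them as $u\to u_0$.

The spheres of constant $u$ and $r$ have the null normals
\begin{equation}
L=t+n=e^{-2\beta}\partial_r\,,\qquad \Lb=t-n=2(\partial_u+U^A\partial_A)+\frac{V}{r}\partial_r\,,
\end{equation}
with $g(L,\Lb)=-2$. Their expansions follow from the area element: $\chi_L=2e^{-2\beta}/r$ and $\chi_{\Lb}=2V/r^2+2D_AU^A$. Since $L=-\nabla u$ is a gradient, we also have, in coordinates,
\begin{equation}
g(t,\nabla_{\partial_A}n)=\frac14(\mathcal L_Lg)(\Lb,\partial_A)=\partial_A\beta-\frac12e^{-2\beta}r^2q_{AB}\,\partial_rU^B\,.
\end{equation}
Inserting Eq.~\eqref{expansion} gives, up to terms of order $r^{-3}$,
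\begin{equation}
\chi_n=\frac2r-\frac{2\mathcal M}{r^2}\,,\qquad \chi_t=\frac{2\mathcal M}{r^2}\,,\qquad \alpha_A=-\frac{l_A}{r^2}\,. \label{extrinsic}
\end{equation}

\section{Energy--Momentum Flux in General Frames and Its Action on Matter} \label{sec.3}

\subsection{Total Energy--Momentum}

We begin by parametrizing the tetrads. In the Minkowski space of Lorentz indices, let $\hat t=(1,0,0,0)$, let $\hat r$ be the unit spatial vector in the direction $(\theta,\phi)$, and set
\begin{equation}
\hat e_A=D_A\hat r\,,\qquad k=\hat t+\hat r\,,\qquad \kb=\hat t-\hat r\,,\qquad m=\frac{\hat e_1+i\hat e_2}{\sqrt2}\,.
\end{equation}
Note that $D_A\hat e_B=-\delta_{AB}\hat r$. On each sphere we take the dyad that acts on functions as $E_A=r^{-1}(q^{-1/2})_{AB}D_B$. Every oriented and time-oriented tetrad then corresponds to a unique field $\Lambda(u,r,\theta,\phi)$ of proper orthochronous Lorentz matrices, through
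\begin{equation}
t^a=(\Lambda\hat t)^a\,,\qquad n^a=(\Lambda\hat r)^a\,,\qquad E_A^a=(\Lambda\hat e_A)^a\,. \label{Lambda}
\end{equation}
The matrix $\Lambda$ does not depend on the choice of round dyad. The tetrad with $\Lambda=1$ has components $\delta^a_\mu+O(1/r)$ in the Cartesian coordinates $(u+r,\,r\hat r)$. We call a tetrad \emph{bounded} if $\|\Lambda\|_\infty+\|D\Lambda\|_1$ stays bounded as $r\to\infty$, where the norms are the supremum and the $L^1$ norm on the unit sphere. No condition is placed on $\partial_u\Lambda$ or $\partial_r\Lambda$.

Let $\Xi_A=\Lambda^{-1}D_A\Lambda$, which is antisymmetric with respect to the Minkowski product. Differentiating Eq.~\eqref{Lambda} along the sphere, we find
\begin{gather}
\bar\chi_n=\frac1r(q^{-1/2})_{AB}\left(\delta_{AB}+\hat e_A\cdot\Xi_B\hat r\right),\nonumber\\
\bar\chi_t=\frac1r(q^{-1/2})_{AB}\;\hat e_A\cdot\Xi_B\hat t\,,\qquad
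\bar\alpha_A=\frac1r(q^{-1/2})_{AB}\;\hat t\cdot\Xi_B\hat r\,.
\end{gather}
Here $q^{-1/2}=1-C/2r+O(r^{-2})$, and its trace is $2+O(r^{-2})$. With the abbreviation
\begin{equation}
W_A(\Xi)=\hat t\,(\hat e_A\cdot\Xi\hat r)-\hat r\,(\hat e_A\cdot\Xi\hat t)-\hat e_A\,(\hat t\cdot\Xi\hat r)\,,
\end{equation}
Eqs.~\eqref{Pexact} and \eqref{extrinsic} yield
\begin{equation}
8\pi P=\oint\Lambda\Bigl[r\,W_A(\Xi_A)+2\mathcal Mk-l_A\hat e_A-\frac12C_{AB}W_A(\Xi_B)\Bigr]d\Omega+O(r^{-1})\,.
\end{equation}
We integrate the term in $l_A$ by parts. Because $C_{AB}D_B\hat e_A=0$, the last two terms in the bracket combine into $\frac12C_{AB}[\Xi_B\hat e_A-W_A(\Xi_B)]$. For any real tensor $X_{AB}$ one has $C_{AB}X_{AB}=4\re(\bar\sigma X_{mm})$, where the index $m$ denotes contraction with $m$, and a bar over $\sigma$ or $m$ denotes complex conjugation. Finally,
\begin{equation}
\Xi_m m=\hat t\,(m\cdot\Xi_m\hat t)-\hat r\,(m\cdot\Xi_m\hat r)+m\,(\bar m\cdot\Xi_mm)\,,
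\end{equation}
so that $\Xi_mm-W_m(\Xi_m)$ equals
\begin{equation}
Z=Z_1k+Z_2m\,,\qquad Z_1=m\cdot\Xi_m\kb\,,\qquad Z_2=\bar m\cdot\Xi_mm+\hat t\cdot\Xi_m\hat r\,. \label{Z}
\end{equation}
We have thus proved our main result. \emph{For every Bondi--Sachs space-time and every bounded tetrad,}
\begin{equation}
P^a=r\,I^a+Q^a+O(r^{-1})\,,\qquad
Q^a=\frac{1}{4\pi}\oint\Lambda^a{}_b\Bigl[\mathcal M\,k^b+\re\bigl(\bar\sigma Z^b\bigr)\Bigr]d\Omega\,, \label{master}
\end{equation}
\emph{where $I=\frac{1}{8\pi}\oint\Lambda W_A(\Xi_A)\,d\Omega$ and $Z$ depend only on $\Lambda$.}

The term $rI^a$ is the exact value of $P^a$ for the same $\Lambda$ in flat space-time. It is therefore inertial, and $Q^a$ is what remains after a subtraction of the kind introduced in Ref.~\cite{malufreg}. For a given $\Lambda$, the quantity $Q^a$ is linear in $M$ and $\sigma$ and does not contain the news.

\subsection{Asymptotically Cartesian Frames}

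Suppose first that $\Lambda=\exp\lambda$, with
\begin{equation}
\|\lambda\|_\infty\to0\,,\qquad \|D\lambda\|_1\to0\,,\qquad r\,\|\lambda\|_\infty\|D\lambda\|_1\to0\,. \label{cartesian}
\end{equation}
This holds, in particular, if $\lambda$ and $D\lambda$ are $o(r^{-1/2})$. The integrand of $I$ is $W_A(D_A\lambda)+O(|\lambda||D\lambda|)$. Its linear part is a divergence, since $D_A[W_A(\lambda)]-W_A(D_A\lambda)$ equals
\begin{equation}
\hat t\,(\hat e_A\cdot\lambda\hat e_A-2\,\hat r\cdot\lambda\hat r)+2\hat r\,(\hat r\cdot\lambda\hat t+\hat t\cdot\lambda\hat r)-\hat e_A(\hat e_A\cdot\lambda\hat t+\hat t\cdot\lambda\hat e_A)\,,
\end{equation}
which vanishes by the antisymmetry of $\lambda$. Thus $rI\to0$, and the term in $Z$ also tends to zero. Two integrations by parts give $\oint k\,D_Al_A\,d\Omega=0$. Therefore \emph{every tetrad that satisfies Eq.~\eqref{cartesian} yields the Bondi--Sachs four-momentum,}
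\begin{equation}
\lim_{r\to\infty}P^a=\frac{1}{4\pi}\oint M\,k^a\,d\Omega\,. \label{BS}
\end{equation}

The exponent $1/2$ cannot be lowered. Let $\Lambda$ be the rotation about $\hat r$ through an angle $\psi(u,r)$. Then $\Lambda k=k$ and $\hat e_A\cdot\Xi_A\hat r=2\cos\psi-2$, so $I=(\cos\psi-1)\,\hat t$. For $\psi=\psi_0(u)/\sqrt r$ the energy tends to the Bondi energy minus $\psi_0(u)^2/2$, with $\psi_0$ arbitrary. At this rate of decay the frame alone can make the energy negative. The same exponent is critical for the coordinate dependence of the mass at spatial infinity~\cite{bartnik}.

The stationary tetrad of Refs.~\cite{maluf2015,ucm} is Cartesian up to terms of order $1/r$, and it satisfies Eq.~\eqref{cartesian}. Those works nevertheless replace $M$ by $M+\dot F$, with $F=-\frac14l_Al_A+\frac12c^2+d^2$, and add terms in $l_A\dot M$ to the momentum. By Eq.~\eqref{BS}, none of these terms is present. The discrepancy in the energy can be traced directly. In Eqs.~(21)--(23) of Ref.~\cite{maluf2015}, all of $\dot F$ comes from a truncated evaluation of the coordinate trace $g^{AB}T_{A0B}$. Its exact value is
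\begin{equation}
g^{AB}T_{A0B}=\frac12\,\partial_u\ln\det(g_{AB})-g^{AB}e^a{}_A\,\partial_Be_{a0}\,.
\end{equation}
The first term vanishes by the determinant condition. For that tetrad $e_{(i)0}=0$, $e^{(0)}{}_A=O(1)$ and $\partial_Be_{(0)0}=O(1/r)$, so the second term is $O(r^{-3})$ and does not contribute. The extra terms vanish with the news. They alter the profiles computed in Ref.~\cite{ucm}, but not the net changes.

\subsection{Energy--Momentum Balance in Steady Frames}

We now allow the frame to differ from a Cartesian one by a finite amount. We call a tetrad \emph{steady} if $\Lambda$ equals a smooth function of $(\theta,\phi)$ alone, up to $o(1/r)$ in the norm used above. From here on $\Lambda$ denotes that function. The observers may thus have any velocity and orientation in each direction, provided that these stay fixed relative to the Bondi system. The inertial term then drops out of the change of $P^a$ between two retarded times, which tends to the change $\Delta Q^a$. If the approach to $\Lambda(\theta,\phi)$ is slower, the balance laws below still hold for the limit of $P^a-rI^a$.

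We write
\begin{equation}
\Lambda k=w\,(1,\mathbf N)\,,\qquad z=(\Lambda Z)^{(0)}\,.
\end{equation}
Here $w>0$ is the Doppler factor of the observer, and the unit vector $\mathbf N$ is the direction of propagation in that observer's frame. Equations~\eqref{loss} and \eqref{master} give the flux
\begin{equation}
\frac{dQ^a}{du}=-\frac{1}{4\pi}\oint\Lambda^a{}_b\Bigl[|\dot\sigma|^2k^b-\re\bigl(\dot{\bar\sigma}Z^b\bigr)\Bigr]d\Omega\,. \label{flux}
\end{equation}
The second term is a total derivative in $u$. Its integral from $u_1$ to $u_2$ vanishes if the displacement memory $\Delta\sigma=\sigma(u_2)-\sigma(u_1)$ is zero, or if $Z=0$. In either case
\begin{equation}
\Delta Q^a=-\frac{1}{4\pi}\oint w\,\mathcal F\,(1,\mathbf N)^a\,d\Omega\,,\qquad \mathcal F=\int_{u_1}^{u_2}|\dot\sigma|^2du\,. \label{net}
\end{equation}
Consequently, \emph{for every burst without displacement memory and in every steady frame,}
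\begin{equation}
\Delta Q^{(0)}\le-|\Delta\mathbf Q|\,, \label{causal}
\end{equation}
\emph{and $\Delta Q^{(0)}<0$ unless the news vanishes identically.}

This sign does not mean that the radiation has negative energy. On a slice of constant $u+r$, the burst fills the shell between an inner sphere $u=u_2$ and an outer sphere $u=u_1$. The energy--momentum of the shell is the difference of the two surface integrals. Apart from its flat-space value it tends to $-\Delta Q^a$, whose energy is positive. The negative quantity is the change in what remains inside.

As an illustration, take $\Lambda=1$ and the axially symmetric pulse of Ref.~\cite{ucm}. It has $d=0$ and $c=e^{-u^2}\sum_{j=2}^4j^{-2}P_j^2(x)$, where $x=\cos\theta$ and $P^2_j$ are associated Legendre functions. Their squared norms on $[-1,1]$ are $48/5$, $240/7$ and $80$. The only nonzero matrix elements of $x$ are $48/7$, between $j=2$ and $3$, and $160/7$, between $j=3$ and $4$. The time integral over the real line is $\sqrt{\pi/2}$. Equation~\eqref{net} then gives
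\begin{equation}
\Delta P^{(0)}=-\frac{20197}{30240}\sqrt{\frac\pi2}\simeq-0.837\,,\qquad
\Delta P^{(3)}=-\frac{22}{63}\sqrt{\frac\pi2}\simeq-0.438\,.
\end{equation}
The impulse changes sign under $\theta\to\pi-\theta$, so its sign only records the direction of the recoil. For the initial value $M=1$ adopted in Ref.~\cite{ucm}, the final four-momentum is spacelike. It is causal only for an initial mass of at least about $1.275$.

\subsection{Frames with Monotonic Energy}

For general radiation the second term of Eq.~\eqref{flux} matters. Completing the square in the energy component, we obtain
\begin{equation}
\frac{dQ^{(0)}}{du}=\frac{1}{16\pi}\oint\frac{|z|^2}{w}\,d\Omega-\frac{1}{4\pi}\oint w\,\Bigl|\dot\sigma-\frac{z}{2w}\Bigr|^2d\Omega\,.
\end{equation}
The quantity $z/2w$ is smooth and has spin weight two, so it is an admissible news by the lemma quoted in Sec.~\ref{sec.2}. Hence \emph{in any steady frame the supremum over vacuum Bondi--Sachs space-times is}
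\begin{equation}
\sup\frac{dQ^{(0)}}{du}=\frac{1}{16\pi}\oint\frac{|z|^2}{w}\,d\Omega\,. \label{gain}
\end{equation}
In particular, the energy is nonincreasing for all radiation if and only if $z=0$.

The bound has a geometric meaning for observers asymptotically at rest, for whom $\Lambda$ is a spatial rotation $\mathsf R(\theta,\phi)$. In that case $w=1$, $\mathbf N=\mathsf R\hat r$ and $z=Z_1=-\mathsf Rm\cdot D_m\mathbf N$. We may therefore expand $D_m\mathbf N=z_+\mathsf Rm-z\,\mathsf R\bar m$. The map $\mathbf N$ of the sphere to itself has $|D\mathbf N|^2=2(|z_+|^2+|z|^2)$ and Jacobian $|z_+|^2-|z|^2$. Its degree is one, because $\pi_2(SO(3))=0$ makes $\mathsf R$ homotopic to a constant. The Jacobian thus integrates to $4\pi$, and the rearrangement of Belavin and Polyakov~\cite{bp} turns Eq.~\eqref{gain} into
\begin{equation}
\sup\frac{dQ^{(0)}}{du}=\frac{1}{64\pi}\left(\oint|D\mathbf N|^2d\Omega-8\pi\right).
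\end{equation}
The condition $z=0$ is the Cauchy--Riemann equation for $\mathbf N$, and a holomorphic map of degree one is a M\"obius transformation. We conclude that \emph{steady observers at rest find a nonincreasing energy for all radiation if and only if $\hat r\mapsto\mathbf N$ is a M\"obius transformation.}

We next ask in which steady frames the whole vector $-dQ^a/du$ lies in the closed future cone for all radiation. By Eq.~\eqref{flux}, $Z=0$ is sufficient. Necessity follows from a scaling argument like that of Ref.~\cite{cjm}. If some component $(\Lambda Z)^b$ is not identically zero, choose $\dot\sigma=\pm\epsilon(\Lambda Z)^b$. The flux is then $\pm\epsilon X+O(\epsilon^2)$ with $X\neq0$, and the cone cannot contain both $X$ and $-X$.

It remains to solve $Z=0$. Expanding $\Xi_m\kb$ and $\Xi_mm$ in the basis $(k,\kb,m,\bar m)$ gives
\begin{equation}
\Xi_m\kb\wedge m+\kb\wedge\Xi_mm=Z_2\;\kb\wedge m+Z_1\Bigl(\bar m\wedge m+\frac12\,\kb\wedge k\Bigr)\,.
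\end{equation}
Thus $Z=0$ exactly when $\Xi_m$ annihilates the bivector $\kb\wedge m$. This is a holomorphy condition, similar to the one that Dougan and Mason impose on spinors~\cite{douganmason}. In the coordinate $\zeta=e^{i\phi}\tan(\theta/2)$, the derivative $D_m$ is proportional to $\partial/\partial\bar\zeta$, and $m$ is proportional to the spatial vector
\begin{equation}
v(\zeta)=\bigl(1-\zeta^2,\;i(1+\zeta^2),\;-2\zeta\bigr)\,,\qquad v\cdot v=0\,,\qquad \hat r\times v=-iv\,.
\end{equation}
It follows that $\kb\wedge v=\hat t\wedge v+i\,{*v}$, where $*$ is the spatial dual. The bivectors $\hat t\wedge y+i\,{*y}$, with $y\in\mathbb C^3$, form the self-dual representation. Lorentz matrices act on it by $y\mapsto\mathsf O(\Lambda)y$, and $\mathsf O$ is an isomorphism onto $SO(3,\mathbb C)$. Since $v$ is holomorphic, $Z=0$ if and only if $y(\zeta)=\mathsf O(\Lambda)\,v(\zeta)$ is entire.

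Suppose that it is. Since $\Lambda$ is bounded, $|y|$ lies between two positive multiples of $1+|\zeta|^2$. By Liouville's theorem $y$ is a quadratic polynomial. The components of $v$ span the quadratic polynomials, so $y=\mathsf Gv$ for a constant matrix $\mathsf G$. Now $y\cdot y=0$, so the quadratic form $\mathsf G^T\mathsf G$ vanishes on the conic traced by $v$ and equals $b^2$ times the identity for some $b\in\mathbb C$.

If $b$ were zero, the image of $\mathsf G$ would be isotropic and hence at most one-dimensional. Then $y$ would be a fixed vector times a polynomial, which by the lower bound on $|y|$ would have degree two and no root. This is impossible, so $b\neq0$. Choosing the sign of $b$, we get $\mathsf G=b\,\mathsf O(\Lambda_0)$ with $\Lambda_0$ constant. In other words, $\Lambda_0^{-1}\Lambda$ multiplies $\kb\wedge m$ by the constant $b$. Conversely, this property makes $y$ entire.

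A Lorentz matrix that rescales $\kb\wedge m$ preserves the complex plane spanned by $\kb$ and $m$, and hence its only real direction, $\kb$. Therefore \emph{the radiated four-momentum is future causal for all radiation if and only if}
\begin{equation}
\Lambda\kb=|b|\,\Lambda_0\kb\,,\qquad \Lambda m=\Lambda_0\Bigl(\frac{b}{|b|}\,m+f\,\kb\Bigr)\,, \label{class}
\end{equation}
\emph{where $\Lambda_0$ is a constant Lorentz matrix, $b\ne0$ is a complex constant, and $f(\theta,\phi)$ is an arbitrary smooth function of spin weight one.} The only local freedom is a null rotation about the ingoing direction. In these frames $Q^{(0)}$ is a positively weighted integral of $\mathcal M$, in agreement with the general form of monotonic functionals found in Ref.~\cite{cjm}.

\subsection{Effect on the Expansion of Matter}

We now turn to what the radiation does to matter. Consider an irrotational flow of freely falling particles, and a parallel-propagated triad along one world line. The velocity gradient $B$ is a symmetric $3\times3$ matrix, its trace $\Theta$ is the expansion, and the geodesic deviation equation reads
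\begin{equation}
B'=-B^2-\mathcal E\,,\qquad \mathcal E_{ij}=R_{(i)(0)(j)(0)}\,. \label{riccati}
\end{equation}
A prime denotes the derivative with respect to proper time $s$. For symmetric matrices we write $|B|^2=\tr B^2$.

Take first a single burst whose news vanishes at $u_1$, and a steady frame. At a point of the sphere $(u_1,r)$, release a small cloud with the velocity $\xi=e_{(0)}$ of the frame and with $B=0$. In Cartesian coordinates the metric is $\eta_{\mu\nu}+\gamma_{\mu\nu}(u,\hat r)/r+O(r^{-2})$, where $\gamma$ is $C_{AB}$ plus terms that contain a factor $du$. On functions of $(u,\hat r)$ we have $\partial_\mu=-k_\mu\partial_u+O(1/r)$, so the Christoffel symbols are $O(1/r)$. During the bounded proper time needed to reach $u_2$, the velocity, the triad and the direction $\hat r$ are therefore constant up to $O(1/r)$, and $u'=w+O(1/r)$. At order $1/r$ only second $u$-derivatives contribute to the curvature, and for $X$ orthogonal to $\xi$ they give
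\begin{equation}
\mathcal E(X,X)=-\frac{w^2}{2r}\,\ddot\gamma(\tilde X,\tilde X)+O(r^{-2})\,,\qquad \tilde X=X+\frac{k\cdot X}{w}\,\xi\,.
\end{equation}
Since $k\cdot\tilde X=0$, only $C_{AB}$ contributes, evaluated on the part of $\tilde X$ tangent to the sphere. That part vanishes for $X$ along $\mathbf N$, and it has the same length as $X$ for $X$ orthogonal to $\mathbf N$. Thus $\mathcal E=-\frac12h''+O(r^{-2})$, where $h$ is an isometric copy of $C_{AB}(u_1+ws)/r$ on the plane orthogonal to $\mathbf N$. In particular, $|h'|^2=8w^2|\dot\sigma|^2/r^2$.

For large $r$, Eq.~\eqref{riccati} gives first $B=O(1/r)$ and then $B=\frac12h'+O(r^{-2})$. In vacuum $\tr\mathcal E=0$ exactly, so $\Theta'=-|B|^2$. Integrating up to $u_2$, we find
\begin{equation}
\Theta=-\frac{2w\,\mathcal F}{r^2}+O(r^{-3})\,. \label{theta}
\end{equation}
This contraction persists, because $\Theta$ cannot increase while the cloud stays in vacuum and free of caustics. Releasing one cloud in each direction and comparing with Eq.~\eqref{net}, we conclude that \emph{if $\Delta\sigma=0$, or if the frame belongs to the family~\eqref{class}, then}
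\begin{equation}
\Delta Q^a=\lim_{r\to\infty}\frac{r^2}{8\pi}\oint\Theta\;(1,\mathbf N)^a\,d\Omega\,. \label{memory}
\end{equation}
The energy memory of Ref.~\cite{ucm} can therefore be read from test particles. Its negative sign states that they are left converging.

Finally, consider the cumulative effect of many bursts, which may overlap and arrive from any direction. We drop asymptotic flatness and assume only Einstein's equations without a cosmological constant. Then $\tr\mathcal E=4\pi(\rho+3p)$, where $\rho$ and $p$ are the energy density and mean pressure of matter measured by the flow. Along the world line we write
\begin{equation}
\mathcal E=\frac{4\pi}{3}(\rho+3p)\,\mathbf 1-\frac12h''+\mathcal R\,,\qquad |h|\le\epsilon<\frac13\,. \label{split}
\end{equation}
Here $h(s)$ is any symmetric trace-free matrix function obeying the bound, and the equation defines the trace-free remainder $\mathcal R$. In the application, $h$ is the total strain of the waves and $\mathcal R$ is the rest of the tidal field. Define
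\begin{equation}
Y=B-\frac12h'\,,\qquad H=\frac13\tr\bigl[(\mathbf 1+h)Y\bigr]\,,\qquad \rho_{\rm gw}=\frac{|h'|^2}{32\pi}\,.
\end{equation}
The quantity $H$ differs from the local Hubble rate $\Theta/3$ by at most $\epsilon|Y|/3$, and equals it whenever $h=0$. Put $Y_0=Y-H\mathbf 1$, so that $\tr[(\mathbf 1+h)Y_0]=0$. Differentiating $H$ with the help of Eq.~\eqref{riccati} gives the identity
\begin{align}
3(H'+H^2)={}&-4\pi(\rho+3p)-\tr\Bigl[(\mathbf 1+h)\Bigl(\frac14h'^2+Y_0^2\Bigr)\Bigr]\nonumber\\
&-\tr(hh'Y_0)-H\tr(hh')-\tr(h\mathcal R)\,.
\end{align}
The eigenvalues of $\mathbf 1+h$ are at least $1-\epsilon$. The last three terms are bounded in modulus by $\epsilon(\frac14|h'|^2+|Y_0|^2)$, $\epsilon(\frac14|h'|^2+H^2)$ and $\epsilon|\mathcal R|$, respectively. We discard the resulting nonpositive term $-(1-2\epsilon)|Y_0|^2$ and find that, \emph{at every instant and for any duration of the radiation,}
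\begin{equation}
H'+H^2\le-\frac{4\pi}{3}(\rho+3p)-\frac{8\pi}{3}(1-3\epsilon)\,\rho_{\rm gw}+\frac\epsilon3\bigl(H^2+|\mathcal R|\bigr)\,. \label{friedmann}
\end{equation}

The left side is $a''/a$ for the local scale factor defined by $H=a'/a$. Up to errors proportional to the strain, the waves slow the expansion at least as much as a fluid of positive density $\rho_{\rm gw}$ and pressure $\rho_{\rm gw}/3$. The sign is that of Raychaudhuri's equation~\cite{raychaudhuri}, and the coefficient is the one known in the short-wave limit~\cite{isaacson,greenwald}. Equation~\eqref{friedmann} supplies an explicit error and requires neither an average nor a limit.

\section{Conclusion} \label{sec.4}

We have obtained the TEGR energy--momentum of the Bondi--Sachs space-time for every bounded tetrad. It consists of an inertial term and a finite part that is linear in the mass aspect and the shear. Tetrads that become Cartesian faster than $r^{-1/2}$ give exactly the Bondi--Sachs four-momentum, and this rate is optimal. The additional radiation energy of Ref.~\cite{maluf2015} does not occur.

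The net loss seen in two examples in Ref.~\cite{ucm} is a general law: it holds for every burst without displacement memory, in every steady frame. For general radiation the energy can increase, at a rate whose sharp bound is Eq.~\eqref{gain}. The steady frames in which the flux is always causal are precisely those of Eq.~\eqref{class}.

The cosmological interpretation proposed for this loss does not hold. The energy that leaves the interior is found, with positive sign, in the shell of radiation. It sets freely falling matter into contraction by the amount~\eqref{theta}, and the accumulated radiation enters the local acceleration equation~\eqref{friedmann} as a decelerating term.

Two restrictions should be kept in mind. The formulas for $P^a$ assume an asymptotically flat vacuum exterior, and Eq.~\eqref{friedmann} concerns the expansion along each world line, not a volume average over an inhomogeneous universe. Since Eq.~\eqref{Pexact} holds for any closed spacelike surface, it offers a starting point for extending the classification of frames to de Sitter and Friedmann asymptotics.

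\end{document}
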